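\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}

\title{The obstacle problem for quasilinear stochastic PDEs\\ with integrable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness for quasilinear stochastic PDEs with obstacle when the initial condition and the source term are merely integrable. The drift and the noise may depend on the gradient, and no moment is assumed. We give a necessary and sufficient condition on the obstacle, and a capacitary criterion which covers obstacles controlled by a linear SPDE with data in $L\log L$. Counterexamples show that the power of the logarithm cannot be lowered, and that integrable initial data cannot be replaced by measures.
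\end{abstract}

\section{Introduction}

This paper deals with the stochastic partial differential equation (SPDE)
\begin{equation}\label{spde}
du_t=\dv\big(a\nabla u_t+g(t,x,u_t,\nabla u_t)\big)dt+f(t,x,u_t,\nabla u_t)\,dt+\sum_{j\ge1}h_j(t,x,u_t,\nabla u_t)\,dB^j_t
\end{equation}
on an arbitrary open set $\cO\subset\R^d$, with null Dirichlet condition and $u_0=\xi$. The matrix $a$ is measurable and uniformly elliptic, and $f,g,h$ are random Lipschitz functions. In the obstacle problem, a positive measure $\nu$ is added to the right-hand side. It keeps $u$ above a given field $S$ and acts only where $u=S$. We ask how singular $\xi$, $S$ and the source term $f^0=f(\cdot,0,0)$ may be.

Reflected SPDEs without gradient terms were studied by Nualart and Pardoux \cite{NP}, Donati-Martin and Pardoux \cite{DP} and Xu and Zhang \cite{XZ}. Matoussi and Stoica \cite{MS} treated backward quasilinear equations on $\R^d$ by a probabilistic method.

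Denis, Matoussi and Zhang \cite{DMZ} solved the obstacle problem for \eqref{spde} by means of Pierre's parabolic potential theory \cite{P79,P80,P83}. Their data are square integrable in all variables, and their obstacle is quasi-continuous and lies below the solution of a linear SPDE with square integrable data. In \cite{DMZ2} they allowed source terms in certain spaces $L^q(0,T;L^p)$, still with $\xi\in L^2$ and with solutions of finite energy. Qiu and Wei \cite{QW} added a potential to the dominating process in the linear case. Pseudomonotone operators are treated in \cite{STVZ}, again with finite energy. Entropy and kinetic formulations for degenerate equations are given in \cite{DL,LZ}.

For integrable data, deterministic semilinear obstacle problems were solved by Klimsiak and Rozkosz \cite{KR} and Klimsiak \cite{K}, who even allow measures. Sapountzoglou and Zimmermann \cite{SZ1,SZ2} constructed renormalized solutions of stochastic $p$-Laplace equations with $L^1$ initial data, without obstacle and with a noise that does not depend on $\nabla u$. We know of no $L^1$ theory for \eqref{spde} under the structure conditions of \cite{DMZ}, even without obstacle. Our main result is the following.

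\begin{theorem}\label{intro}
Let $f,g,h$ satisfy the Lipschitz and contraction conditions of \cite{DMZ}. Assume that, almost surely,
\[
\xi\in L^1(\cO)+L^2(\cO),\qquad f^0\in L^1\big(0,T;L^1(\cO)+L^2(\cO)\big),
\]
that $g(\cdot,0,0)$ and $h(\cdot,0,0)$ are square integrable in $(t,x)$, and that $S$ is quasi-continuous with $S_0\le\xi$.
\begin{enumerate}
\item The obstacle problem has at most one renormalized solution $(u,\nu)$. It has one if and only if $S$ lies below a solution of \eqref{spde} with other data, in the sense of Assumption \textup{(O)}. The process $u$ has a quasi-continuous version $\tilde u$, the equation holds in the weak sense, and $\int(\tilde u-S)\,d\nu=0$.
\item A solution exists if, almost surely, $1\wedge S^+$ lies below a parabolic potential and
\[
\int_1^\infty\capa(S>r)\,dr<\infty .
\]
This is the case if $S$ lies below the solution of a linear SPDE whose initial value and source term are in $L^p$ for some $p\in(1,2]$, or only in $L\log L$.
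\item In \textup{(2)}, $L\log L$ cannot be replaced by $L(\log L)^q$ for any $q<1$. Moreover, the theorem does not extend to measures $\xi$: for every $\beta>0$, the equation $du=\Delta u\,dt+\beta|\nabla u|\,dB+\nu$ has no weak solution starting from a Dirac mass.
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the existence and uniqueness theorems of \cite{DMZ,DMZ2}. The case of measure initial data with a noise independent of $\nabla u$ is not addressed.

Since $f$ depends on $\nabla u$, the usual $L^1$ contraction argument is not available. We replace it by a weak-type estimate, which combines the gradient estimate of Boccardo and Gallou\"et \cite{BG} with Lenglart's stopping argument \cite{L}. Renormalized solutions of parabolic equations go back to Blanchard and Murat \cite{BM}; we adapt the formulation with small remainder measures of Petitta, Ponce and Porretta \cite{PPP}. As in \cite{DMZ2}, we subtract the dominating process from the unknown. Here this lets us keep the obstacle fixed while the data are approximated, and a Kato inequality then gives strong convergence of the reflecting measures.

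Section 2 contains the assumptions and Section 3 the potential theory. In Section 4 we prove an It\^o formula and the main estimate, and introduce renormalized solutions. Section 5 is devoted to existence, Section 6 to a comparison theorem which gives uniqueness, and Section 7 to the counterexamples.

\section{Preliminaries}

Let $(B^j)_{j\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Fix $T>0$ and put $Q=[0,T)\times\cO$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\cO)$, and $|\cdot|$ for Euclidean and $\ell^2$ norms. The symbol $\|\cdot\|_1$ denotes the $L^1$ norm of a function or the total variation of a measure. We set
\[
\X=L^1(\cO)+L^2(\cO),\qquad \X_T=L^1(Q)+L^2(Q).
\]
Convergence to $0$ in these spaces is equivalent to $\int|y|\wedge y^2\to0$.

The matrix $a(x)$ is measurable and symmetric, with $\lambda|z|^2\le az\cdot z\le\Lambda|z|^2$ and $\lambda>0$. We put $A=-\dv(a\nabla)$. The functions $f,g,h$ of $(t,\omega,x,y,z)$ are predictable, with values in $\R$, $\R^d$ and $\ell^2$. Their values at $(y,z)=(0,0)$ are $f^0,g^0,h^0$.

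\medskip\noindent\textbf{Assumption (H).} There are constants $C,\alpha,\beta\ge0$ with $2\alpha+\beta^2<2\lambda$ such that
\begin{align*}
|f(y,z)-f(y',z')|&\le C|y-y'|+C|z-z'|,\\
|g(y,z)-g(y',z')|&\le C|y-y'|+\alpha|z-z'|,\\
|h(y,z)-h(y',z')|&\le C|y-y'|+\beta|z-z'|.
\end{align*}

\noindent\textbf{Assumption (I).} $\xi$ is $\mathcal F_0$-measurable and, almost surely, $\xi\in\X$, $f^0\in L^1(0,T;\X)$ and $|g^0|,|h^0|\in L^2(Q)$.

\medskip
We put $\ba(y,z)=az+g(y,z)$ and $b=f-f^0$, and we abbreviate $\ba(u,\nabla u)$ to $\ba(u)$, and likewise for the other coefficients. Constants $c,C>0$ depend only on $d$, $T$ and the structure constants, unless the context says otherwise.

A triple $(G,F,H)$ is called \emph{coercive for $y$ with error $e$} if, almost everywhere,
\begin{align}
|G|+|F|+|H|&\le C(|y|+|\nabla y|+e),\label{growth}\\
\Gamma:=G\cdot\nabla y-\tfrac12|H|^2&\ge c|\nabla y|^2-C(y^2+e^2).\label{coer}
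\end{align}
Errors are always nonnegative, predictable and a.s.\ in $L^2(Q)$. By (H) and Young's inequality, $(\ba,b,h)(u)-(\ba,b,h)(v)$ is coercive for $u-v$ with error $0$, and $(\ba,b,h)(u)$ is coercive for $u$ with error $|g^0|+|h^0|$.

Finally, fix a smooth odd function $\theta$ which is concave on $\R_+$, equal to $r$ on $[0,1]$ and constant on $[2,\infty)$. We put $\theta_k(r)=k\theta(r/k)$.

\section{Parabolic potential analysis}

\subsection{Parabolic capacity and potentials}

Let $\cK=L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0)$ and $\cW=\{\psi\in L^2(0,T;H^1_0):\partial_t\psi\in L^2(0,T;H^{-1})\}$, with their natural norms. A \emph{potential} is a nonnegative $v\in\cK$ with $\partial_tv+Av\ge0$. The measure $\partial_tv+Av$ is then called \emph{regular}.

For an open set $U\subset Q$ put
\[
\capa(U)=\inf\{\|\psi\|_\cW^2:\ \psi\ge\one_U\text{ a.e.}\},
\]
and extend $\capa$ to all sets by outer regularity. By \cite[Theorem 1]{P83} this is equivalent to the capacity used in \cite{DMZ}. Sets of zero capacity are \emph{polar}, and q.e.\ means outside a polar set. A function is \emph{quasi-continuous} if it is continuous when restricted to the complements of open sets of arbitrarily small capacity. A tilde denotes a quasi-continuous version. We set
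\[
N(y)=\inf\{\|\psi\|_\cW:\ |y|\le\psi\text{ a.e.}\}.
\]
Both $N$ and $\capa^{1/2}$ are monotone and countably subadditive. By weak compactness, $N$ is lower semicontinuous for convergence in $L^1_{\rm loc}$. We use the following results of Pierre.

\begin{proposition}[\cite{P80,P83}; see also {\cite[Section 3]{DMZ}}]\label{pierre}\
\begin{enumerate}
\item Every $\psi\in\cW$ has a quasi-continuous version. If $y$ is quasi-continuous, then $\capa(|y|>r)\le N(y)^2/r^2$. Every time section of a set $U$ has Lebesgue measure at most $C\capa(U)$.
\item If $v$ is a potential, so is $v\wedge1$, and $N(v)\le C\|v\|_\cK$. If $\psi\in\cW$, then $|\psi|$ lies below a potential and $N(\psi)\le C\|\psi\|_\cW$.
\item The regular measure $\nu$ of a potential $v$ charges no polar set, and $\int|\tilde\psi|\,d\nu\le C\|\psi\|_\cW\|v\|_\cK$ for $\psi\in\cW$.
\end{enumerate}
\end{proposition}

By (1), an a.e.\ inequality between quasi-continuous functions holds q.e., and a.e.\ on each time section. Next, let $p\in\cW$ solve $\partial_tp+Ap=\rho$, with $p_0\ge0$ and $0\le\rho\in L^2(Q)$. Multiplying the equation by $p\wedge r$ and using (2), we get
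\begin{equation}\label{trunc}
N(p\wedge r)^2\le Cr(\|p_0\|_1+\|\rho\|_1).
\end{equation}

\begin{definition}
A signed Radon measure $\mu$ on $Q$ is \emph{admissible} if $|\mu|$ charges no polar set and $\int1\wedge|\tilde\psi|\,d|\mu|<\infty$ for every $\psi\in\cW$.
\end{definition}

Regular measures, finite measures which charge no polar set, and functions in $L^1(0,T;\X)$ are admissible. An admissible measure is finite on $[0,T)\times K$ for every compact $K\subset\cO$.

Let $\ell\in H^1_0(\cO)$ solve $\ell-\Delta\ell=\exp(-|x|^2)$. It is smooth and strictly positive in $\cO$.

\begin{lemma}\label{cutoff}
There are $\chi_n\in C_c^\infty(\cO;[0,1])$, equal to $1$ on any given compact set for large $n$, such that $v\nabla\chi_n\to0$ in $L^2(Q)$ for every bounded $v\in L^2(0,T;H^1_0)$.
\end{lemma}

\begin{proof}
Testing the equation of $\ell$ with $v^2/\ell$ gives the classical inequality $\|v\nabla\log\ell\|\le2\|v\|_{H^1}$, first for $v\in C_c^\infty(\cO)$ and then for $v\in H^1_0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(n\ell)\in H^1_0$ and $|\nabla\chi(n\ell)|\le C|\nabla\log\ell|\one_{\{\ell\le2/n\}}$. Hence $v\nabla\chi(n\ell)\to0$ in $L^2(Q)$. Take compact sets $K_n\subset\{\ell>2/n\}$ exhausting $\cO$. It suffices to choose $\chi_n$ equal to $1$ on $K_n$ and within $1/n$ of $\chi(n\ell)$ in $H^1$.
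\end{proof}

\subsection{Linear equations}

\begin{proposition}[\cite{P79,MP}; see {\cite[Section 3.2]{DMZ}}]\label{obst}
Let $\phi$ be quasi-continuous with $N(\phi)<\infty$, and let $v_0\in L^2(\cO)$ satisfy $v_0\ge\phi_0^+$. There is a quasi-continuous potential $v\in C([0,T];L^2)$, starting from $v_0$, such that $v\ge\phi$ and $\partial_tv+Av$ is carried by $\{v=\phi\}$. It is the increasing limit of the solutions of $\partial_tv^n+Av^n=n(\phi-v^n)^+$, $v^n_0=v_0$.
\end{proposition}

Testing the penalized equation with $v^n-\psi$, where $\phi^+\le\psi\in\cW$, shows that $\|v\|_\cK\le C(\|v_0\|+N(\phi^+))$. It also follows from the penalization that $v$ is adapted when $\phi$ and $v_0$ are.

\begin{proposition}[{\cite[Theorem 3 and Lemma 3]{DMZ}}]\label{lin}
Let $z_0$ and the predictable fields $G,F,H$ be square integrable in all variables. The solution of $dz+Az\,dt=(\dv G+F)dt+H\,dB$ is a.s.\ quasi-continuous, and
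\[
\E\big[\|z\|_\cK^2+N(z)^2\big]\le C\,\E\Big[\|z_0\|^2+\int_Q(|G|^2+F^2+|H|^2)\Big].
\]
\end{proposition}

By stopping, $z$ is quasi-continuous with $N(z)<\infty$ as soon as the data are a.s.\ square integrable. Also $\|z\|_\cK+N(z)\to0$ in probability when the data tend to $0$ in probability. One may add to $F$ a term $\rho\in L^1(0,T;L^2)$. Indeed its contribution lies below a potential of norm $C\int_0^T\|\rho_t\|dt$, so it is quasi-continuous by approximation.

\section{It\^o's formula and renormalized solutions}

All random measures below are adapted and charge no section $\{t\}\times\cO$.

\subsection{It\^o's formula}

\begin{definition}
A predictable process $Y$ belongs to $\cI$, with \emph{characteristics} $(G,F,H;\mu,\pi)$, if the following holds almost surely. The path $Y$ lies in $C([0,T];L^2)\cap\cK$, has a quasi-continuous version, and $N(Y)<\infty$. The predictable fields $G,F,H$ are square integrable on $Q$, the measure $\mu$ is admissible, and the signed measure $\pi$ is finite. Finally
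\[
dY=(\dv G+F)\,dt+H\,dB+d\mu+d\pi,
\]
in the sense that, for $\varphi\in C_c^\infty(\cO)$ and $t\le T$,
\[
(Y_t-Y_0,\varphi)=\int_0^t[(F,\varphi)-(G,\nabla\varphi)]\,ds+\int_0^t(H,\varphi)\,dB+\int_{[0,t)\times\cO}\varphi\,d(\mu+\pi).
\]
We call $\pi$ the \emph{remainder}. It may charge polar sets.
\end{definition}

\begin{theorem}\label{ito}
Let $Y\in\cI$. Let $\Phi(0)=0$, let $\Phi'$ be bounded and Lipschitz, and let $\Phi''$ be continuous except for a possible jump at $0$, where it is left-continuous. There is a function $\vartheta$, with values in the closure of the range of $\Phi'$, such that
\begin{equation}\label{itof}
d\Phi(Y)=\big[\dv(\Phi'(Y)G)+\Phi'(Y)F-\Phi''(Y)\Gamma\big]dt+\Phi'(Y)H\,dB+\Phi'(\tilde Y)\,d\mu+\vartheta\,d\pi .
\end{equation}
This remains true if $\pi$ is only finite on the sets $[0,T)\times K$. If $\pi$ is finite and $\Phi'(0)=0$, then \eqref{itof} may be tested with $\varphi=1$.
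\end{theorem}

\begin{proof}
Suppose first that $\Phi''$ is continuous. Let $j_\eps$ be an even mollifier in $x$ and $Y^\eps=j_\eps*Y$. Away from $\partial\cO$, $Y^\eps(x)$ is a continuous semimartingale. We apply the classical It\^o formula, multiply by $\varphi$ and integrate in $x$. Mollifications converge in $L^2$, so all the terms without measures converge in probability, uniformly in $t$. There remain the integrals against $\mu$ and $\pi$ of
\[
j_\eps*(\varphi\,\Phi'(Y^\eps))=\varphi\; j_\eps*\Phi'(Y^\eps)+O(\eps).
\]
Fix $\omega$. Weak-$*$ compactness in $L^\infty(|\pi|)$ gives the term $\vartheta\pi$. Let $m$ be the restriction of $|\mu|$ to $[0,T)\times K$. We have to show that $j_\eps*\Phi'(Y^\eps)\to\Phi'(\tilde Y)$ in $m$-measure. With $k_\eps=j_\eps*j_\eps$, it is enough to show that
\begin{equation}\label{leb}
\int k_\eps(y)\,|\tilde Y(t,x+y)-\tilde Y(t,x)|\,dy\to0\quad\text{in $m$-measure.}
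\end{equation}

The measure $m$ is finite and charges no polar set, so $m(U)\to0$ as $\capa(U)\to0$. Multiplication by a cut-off function followed by a small translation in $x$ is bounded on $\cW$. Hence small translations increase the capacity of sets near $[0,T)\times K$ by a bounded factor only. If $\zeta$ is bounded and quasi-continuous, we remove an open set of small capacity and its translate and use uniform continuity on compact sets. This gives $\int|\zeta(t,x+y)-\zeta(t,x)|\,dm\to0$ as $y\to0$. So \eqref{leb} holds for bounded functions.

Now let $|Y|\le\psi\in\cW$. Then $k_\eps*\psi\to\psi$ locally in $\cW$, hence in capacity and in $m$-measure. Subtracting $k_\eps*(\psi\wedge n)$, we get $k_\eps*(\psi-n)^+\to(\tilde\psi-n)^+$ in $m$-measure. Truncating $\tilde Y$ at level $n$ and letting $n\to\infty$ proves \eqref{leb}. The measures $\Phi'(\tilde Y)\mu$ and $\vartheta\pi$ are adapted, being limits of adapted ones.

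If $\Phi''$ jumps, we modify it on $(0,1/n)$ and let $n\to\infty$. For the last assertion, take $\varphi=\chi_n$. The divergence term tends to $0$ by Lemma \ref{cutoff}. The other terms converge by domination, since $|\Phi'(\tilde Y)|\le C(1\wedge\tilde\psi)$.
\end{proof}

In particular, if $\pi=0$ and $\tilde Y\mu\le0$, we may take $\Phi'=\theta_k$ and let $k\to\infty$ to obtain
\begin{equation}\label{energy}
\|Y_t\|^2+2\int_0^t\!\!\int_\cO\Gamma\le\|Y_0\|^2+2\int_0^t(Y,F)\,ds+2\int_0^t(Y,H)\,dB .
\end{equation}

\subsection{The main estimate}

Put $d'=\max(d,3)$ and $\gamma=1/(2d')$. From now on, $\Phi$ is the function given by
\[
\Phi(0)=\Phi'(0)=0,\qquad\Phi''(r)=(1+|r|)^{-1-\gamma},
\]
and $\Phi_k(r)=k\Phi(r/k)$ for $k>0$. Thus $\Phi(r)$ is comparable to $|r|\wedge r^2$ and $|\Phi'(r)|$ to $1\wedge|r|$. Also $\Phi_k''\le1/k$ and $|r|\Phi_k''(r)\le1$. For $Y\in\cI$ with error $e$, and $Q_t=[0,t)\times\cO$, we define the continuous adapted processes
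\begin{align*}
V_k(t)&=\int_\cO\Phi_k(Y_t)+\int_{Q_t}\Phi_k''(Y)|\nabla Y|^2+\big(\Phi_k'(\tilde Y)\mu\big)^-(Q_t),\\
D_k(t)&=\int_\cO\Phi_k(Y_0)+\int_{Q_t}\Phi_k''(Y)e^2+\big(\Phi_k'(\tilde Y)\mu\big)^+(Q_t)+|\pi|(Q_t).
\end{align*}
We write $V_k^*=\sup_tV_k(t)$ and $D_k=D_k(T)$.

\begin{lemma}\label{main}
Let $Y\in\cI$, with $(G,F,H)$ coercive for $Y$ with error $e$. For $0<\eta\le k$,
\begin{equation}\label{weak}
\PP(V_k^*>\eta)\le C\,\E[1\wedge(D_k/\eta)].
\end{equation}
On $\{V_k^*\le k\}$ we have $\sup_t\|Y_t\|_\X+\|\nabla Y\|_{\X_T}\le C(kV_k^*)^{1/2}$. Inequality \eqref{weak} also holds with $\Phi(r^+)$ in place of $\Phi(r)$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y/k$, we may assume $k=1$, and we drop the index. Let $R(r)=r^2\wedge|r|^{1+\gamma}$. Then $(\Phi')^2/\Phi''+|r\Phi'|+r^2\Phi''\le CR$. By \eqref{growth}, \eqref{coer} and Young's inequality,
\[
\Phi'(Y)F-\Phi''(Y)\Gamma\le-\tfrac c2\Phi''(Y)|\nabla Y|^2+C\Phi''(Y)e^2+CR(Y).
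\]

Fix a time at which $\int\Phi(Y)\le1$, and let $v=\int_0^Y\sqrt{\Phi''}$. Then $v^2\le C\Phi(Y)$, and $v^2\ge c|Y|^{1-\gamma}$ on $\{|Y|\ge1\}$. For $L\ge1$, the H\"older and Sobolev inequalities give
\[
\int_{|Y|>L}|Y|^{1+\gamma}\le CL^{-1/d'}\int_{|Y|>1}v^2|Y|^{2/d'}\le CL^{-1/d'}\|v\|_{H^1}^2\Big(\int_{|Y|>1}|Y|\Big)^{2/d'}.
\]
The last factor is bounded, and $R\le C_L\Phi$ on $[-L,L]$. So, for every $\eps>0$,
\begin{equation}\label{GN}
\int_\cO R(Y)\le\eps\int_\cO\Phi''(Y)|\nabla Y|^2+C_\eps\int_\cO\Phi(Y).
\end{equation}

Let $\tau$ be the first time at which $V\vee D\ge\eta$, with $\tau=T$ if there is none. Note that $V(0)=D(0)$. On $\Omega_0=\{D(0)<\eta\}$, Theorem \ref{ito} and \eqref{GN} give
\[
cV(t)\le CD(t)+C\int_0^tV(s)\,ds+M_t,\qquad t\le\tau,
\]
where $M$ is a continuous local martingale starting from $0$. By localization and Gronwall's lemma, $\E[\one_{\Omega_0}V(\tau)]\le C\,\E[\eta\wedge D(T)]$. If $V^*>\eta$, then either $D(T)\ge\eta$, or $\Omega_0$ occurs and $V(\tau)=\eta$. This proves \eqref{weak}. For $\Phi(r^+)$ the proof is the same, with all integrals restricted to $\{Y>0\}$.

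Finally, suppose $V^*\le1$. Then $\int_{|Y|\le1}|\nabla Y|^2\le CV^*$, and by \eqref{GN},
\[
\int_{|Y|>1}|\nabla Y|\le\int_Q\Phi''(Y)|\nabla Y|^2+C\int_QR(Y)\le CV^*.
\]
The bound on $\|Y_t\|_\X$ follows in the same way by splitting at $|Y|=1$.
\end{proof}

\subsection{Renormalized solutions}

\begin{definition}\label{ren}
Let $u$ be predictable and, almost surely, continuous with values in $\X$, with $|\nabla u|\in\X_T$ and with a real-valued quasi-continuous version. Let $(G,F,H)$ satisfy \eqref{growth} with $y=u$ and some error, and let $\mu$ be admissible. We call $u$ a \emph{renormalized solution} of
\begin{equation}\label{eqren}
du=(\dv G+F)\,dt+H\,dB+d\mu
\end{equation}
if, for every integer $k\ge1$, $\theta_k(u)$ belongs to $\cI$ with characteristics $(\theta_k'(u)G,\theta_k'(u)F,\theta_k'(u)H;\mu,\pi_k)$, and
\[
\|\pi_k\|_1+\frac1k\int_{|u|\le k}|\nabla u|^2\to0\quad\text{in probability as }k\to\infty .
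\]
\end{definition}

\begin{remark}\label{rem}
If $N(1\wedge|u|)<\infty$, as is the case here, then $|\mu|(|\tilde u|>k)\to0$. So one may replace $\mu$ by $\theta_k'(\tilde u)\mu$ in the characteristics. Likewise, a function of $\X_T$ may be moved between $F$ and $\mu$, as long as \eqref{growth} is preserved. By Theorem \ref{ito}, an element of $\cI$ with zero remainder is a renormalized solution.
\end{remark}

\begin{lemma}\label{weakform}
If $u$ is a renormalized solution of \eqref{eqren}, then $\int_0^T|(H,\varphi)|^2dt<\infty$ a.s.\ for every $\varphi\in C_c^\infty(\cO)$, and \eqref{eqren} holds when tested with $\varphi$.
\end{lemma}

\begin{proof}
In the equation of $(\theta_k(u),\varphi)$, all the terms other than the stochastic integral converge in probability, uniformly in $t$. So the stochastic integrals converge in the same sense. They are continuous local martingales, hence their integrands form a Cauchy sequence in $L^2(0,T;\ell^2)$ in probability. Its limit is $(H,\varphi)$.
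\end{proof}

\begin{lemma}\label{closure}
Let $Y^m\in\cI$ have characteristics $(G^m,F^m,H^m;\mu^m,\pi^m)$, coercive with errors $e^m$ and with constants independent of $m$. Assume the following, the first two items holding almost surely.
\begin{enumerate}
\item $Y^m\to u$ in $C([0,T];\X)$ and $\tilde Y^m\to\tilde u$ q.e., where $\tilde u$ is quasi-continuous and $N(1\wedge|u|)<\infty$.
\item $(\nabla Y^m,G^m,F^m,H^m)\to(\nabla u,G,F,H)$ in $\X_T$, the limit satisfies \eqref{growth}, and $\mu^m$ tends to an admissible measure $\mu$ in total variation on each $[0,T)\times K$.
\item $\lim_k\limsup_m\E[1\wedge D_k^m]=0$, where $D^m_k$ is associated with $Y^m$.
\end{enumerate}
Then $u$ is a renormalized solution of \eqref{eqren}.
\end{lemma}

\begin{proof}
Let $\Xi_k^m=k^{-1}\int_{|Y^m|\le2k}(|Y^m|^2+|\nabla Y^m|^2+|e^m|^2)$. This is at most $C(V_k^{m*}+D_k^m)$, so Lemma \ref{main} gives
\begin{equation}\label{Xi}
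\lim_k\limsup_m\E\big[1\wedge(\Xi_k^m+\|\pi^m\|_1)\big]=0 .
\end{equation}
Since $k\,\Xi_k^m$ is nondecreasing in $k$, the sequence $(\Xi_k^m)_m$ is bounded in probability for each $k$. By Fatou's lemma and weak compactness, $\theta_k(u)\in L^2(0,T;H^1_0)$ and $k^{-1}\int_{|u|\le k}|\nabla u|^2\to0$ in probability. By (1), $\theta_k(u)$ is continuous in $L^2$ and $N(\theta_k(u))<\infty$.

By Theorem \ref{ito}, $\theta_k(Y^m)\in\cI$, with measure $\theta_k'(\tilde Y^m)\mu^m$ and with a remainder satisfying $\|\pi_k^m\|_1\le C\Xi_k^m+\|\pi^m\|_1$. We test its equation with $\varphi$. By (1) and (2), all the terms converge uniformly in $t$, except possibly the remainder and the stochastic integral.

Consider $Z=(\theta_k(Y^m)-\theta_k(Y^n),\varphi)$. It tends to $0$ uniformly as $m,n\to\infty$, while the total variation of its drift and its bracket are bounded in probability. Hence
\[
\langle Z\rangle_T=Z_T^2-Z_0^2-2\int_0^TZ\,dZ\to0\quad\text{in probability.}
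\]
Therefore $(\theta_k'(Y^m)H^m,\varphi)$ converges in $L^2(0,T;\ell^2)$, and by (2) its limit is $(\theta_k'(u)H,\varphi)$. So the stochastic integrals converge too.

Consequently, along a subsequence and for a countable dense set of $\varphi$, the processes $\int_{Q_t}\varphi\,d\pi_k^m$ converge a.s., uniformly in $t$. The limits come from an adapted measure $\pi_k$ which charges no time section, and $\|\pi_k\|_1\le\liminf_m\|\pi_k^m\|_1<\infty$. We conclude by \eqref{Xi} and Remark \ref{rem}.
\end{proof}

\begin{lemma}\label{diff}
Let $u^1,u^2$ be renormalized solutions with data $(G^i,F^i,H^i;\mu^i)$. Put $w=u^1-u^2$, and let $(G,F,H;\mu)$ be the difference of the data. If $(G,F,H)$ is coercive for $w$ with error $e$, then $w$ is a renormalized solution with these data. Moreover, for $k>0$,
\[
\PP\Big(\sup_t\int_\cO\Phi_k(w_t)>k\Big)\le\frac Ck\,\E\bar D_k,\qquad
\bar D_k=\int_\cO\Phi_k(w_0)+\frac1k\int_Qe^2+\big(\Phi_k'(\tilde w)\mu\big)^+(Q).
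\]
The same inequality holds with $\Phi(r^+)$ in place of $\Phi(r)$.
\end{lemma}

\begin{proof}
The process $W_n=\theta_n(u^1)-\theta_n(u^2)$ belongs to $\cI$, with measure $\mu$ and a remainder that tends to $0$. Let $q_i=\theta_n'(u^i)$ and $q=q_1\wedge q_2$. Between $u^1$ and $u^2$ we have $q\le\theta_n'\le1$. Thus $W_n$ has the sign of $w$ and
\[
q|w|\le|W_n|\le|w|.
\]
Also $|(\theta_n'^2)'|\le C\theta_n'/n$, whence
\begin{equation}\label{sq}
|q_1-q_2|^2\le|q_1^2-q_2^2|\le C|W_n|/n .
\end{equation}

Let $i$ be an index for which $q_i$ is largest. Then $q_1G^1-q_2G^2=qG\pm|q_1-q_2|G^i$, and similarly for $F$, $H$ and the gradients. If $q_1\ne q_2$, then $|u^i|\le2n$. So the last term is bounded by $Ce_n$, where
\[
e_n=|q_1-q_2|\sum_{i=1,2}\one_{\{|u^i|\le2n\}}(|u^i|+|\nabla u^i|+e^i)
\]
and $e^i$ is the error of $u^i$ in \eqref{growth}. We multiply \eqref{growth} for $w$ by $q$ and \eqref{coer} by $q^2$, and use Young's inequality and $q|w|\le|W_n|$. This shows that the characteristics of $W_n$ are coercive with error $e+e_n$, with constants independent of $n$ and $e^i$. By \eqref{sq} and $|r|\Phi_k''(r)\le1$,
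\[
\int_Q\Phi_k''(W_n)e_n^2\le\frac Cn\sum_{i=1,2}\int_{|u^i|\le2n}(|u^i|^2+|\nabla u^i|^2+|e^i|^2)\to0
\]
in probability. Hence the quantity $D_k$ associated with $W_n$ is at most $2\bar D_k+o(1)$ as $n\to\infty$. The inequalities follow from Lemma \ref{main}.

Since $\mu$ is admissible and $N(1\wedge|w|)<\infty$, dominated convergence gives $\bar D_k\to0$ a.s.\ as $k\to\infty$. So $(W_n)$ satisfies condition (3) of Lemma \ref{closure}. Conditions (1) and (2) hold by dominated convergence and the compactness of the paths of $u^i$ in $\X$.
\end{proof}

\section{Existence and uniqueness of the solution of the obstacle problem}

\subsection{Notion of solution}

An \emph{obstacle} is a predictable field with values in $[-\infty,\infty)$ which a.s.\ has a quasi-continuous version. We denote this version by $S$. The case $S=-\infty$ is the equation without obstacle.

\begin{definition}
A pair $(u,\nu)$ solves the obstacle problem for $(\xi,f,g,h,S)$ if:
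\begin{enumerate}
\item $\nu$ is a positive admissible random measure;
\item $u_0=\xi$, and $u$ is a renormalized solution of
\[
du=[\dv\ba(u)+b(u)]\,dt+h(u)\,dB+d(f^0+\nu);
\]
\item a.s., $u\ge S$ a.e.\ and $\int_Q(\tilde u-S)\,d\nu=0$.
\end{enumerate}
\end{definition}

By Lemma \ref{weakform}, such a pair satisfies the equation in the weak sense. By Remark \ref{rem}, the solutions of \cite{DMZ,DMZ2} are solutions in this sense.

\medskip\noindent\textbf{Assumption (O).} There are predictable fields $g',h'$, a.s.\ square integrable on $Q$, a signed admissible random measure $\mu'$, and a renormalized solution $S'$ of
\[
dS'=[\dv(\ba(S')+g')+b(S')]\,dt+(h(S')+h')\,dB+d\mu'
\]
such that $S\le S'$ a.e.

\begin{theorem}\label{thm}
Assume \textup{(H)} and \textup{(I)}, and let $S$ be an obstacle with $S_0\le\xi$. The obstacle problem has at most one solution, and it has one if and only if \textup{(O)} holds.
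\end{theorem}

Necessity is clear, since one may take $S'=u$. Uniqueness is proved in Section 6. For existence we first treat finite energy, then prove a convergence result, and finally reduce the general case to these two.

\subsection{The case of finite energy}

The next result is the theorem of \cite{DMZ} with a pathwise condition on the obstacle and without moments. The proof is their fixed point argument.

\begin{proposition}\label{fin}
Assume \textup{(H)} and \textup{(I)}. Assume also that a.s.\ $\xi\in L^2$, $f^0\in L^1(0,T;L^2)$, $S_0\le\xi$ and $N(S^+)<\infty$. Then there is a solution $(u,\nu)$ such that $u\in\cI$ with zero remainder and $\nu$ is regular.
\end{proposition}

\begin{proof}
Let $U$ be predictable with paths in $L^2(0,T;H^1_0)$. Let $z$ solve the linear SPDE with coefficients $f(U),g(U),h(U)$ and initial value $\xi$. Let $v$ be given by Proposition \ref{obst} for $\phi=(S-z)\vee(-\ell)$ and $v_0=0$. As $v\ge0>-\ell$, its measure is carried by $\{\tilde z+\tilde v=S\}$. So $\mathcal TU=z+v$ belongs to $\cI$ and solves the obstacle problem with frozen coefficients.

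Inequality \eqref{energy} applies to $w=\mathcal TU-\mathcal TU'$. Put $W=U-U'$ and let $\mathbb H=L^2(\Omega\times[0,T];H^1_0)$. If $W\in\mathbb H$, then for $\eps,\varkappa>0$,
\[
\E\int_0^T\!\exp(-\varkappa t)\big[(\varkappa-C_\eps)\|w\|^2+(2\lambda-\alpha-\eps)\|\nabla w\|^2\big]dt
\le\E\int_0^T\!\exp(-\varkappa t)\big[C_\eps\|W\|^2+(\alpha+\beta^2+\eps)\|\nabla W\|^2\big]dt .
\]
For small $\eps$ and large $\varkappa$, this is a contraction estimate in an equivalent norm of $\mathbb H$.

Let $U^0=\mathcal T0$, and let $\tau_n\le T$ be the first time at which $\int_0^t\|U^0\|_{H^1}^2$ reaches $n$. After $\tau_n$, replace $(f,g,h)$ by $(f^0,g^0,h^0)$. The modified map still sends $0$ to $U^0$. By the same estimate, it maps $U^0+\mathbb H$ into itself and is a contraction there. By \eqref{energy} stopped at $\tau_n$, the fixed points of indices $n$ and $n+1$ agree up to $\tau_n$. Almost surely $\tau_n=T$ for large $n$, so these fixed points define a solution.
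\end{proof}

\subsection{Convergence of approximate solutions}

We begin with a deterministic lemma.

\begin{lemma}\label{det}
Let $y\in C([0,T];L^2)\cap\cK$ be quasi-continuous, with $y_0=0$ and $N(y)<\infty$. Assume that $\partial_ty+Ay\le\pi-\mu$ in the sense of distributions. Here $\pi\ge0$ is finite, $\mu\ge0$ is admissible, and neither charges a time section. Then, for all $\psi\in\cW$,
\[
N(1\wedge y^+)^2\le C\|\pi\|_1,\qquad\int1\wedge|\tilde\psi|\,d\mu\le C(1+\|\psi\|_\cW^2)(\|y\|_\cK+\|\pi\|_1).
\]
\end{lemma}

\begin{proof}
Write $\partial_ty+Ay=\pi-\mu-\mu_1$, where $\mu_1\ge0$. This measure is finite on each $[0,T)\times K$ and charges no time section. We use Theorem \ref{ito} with remainder $\pi-\mu_1$ and the test functions $\chi_n$, and let $n\to\infty$ by Lemma \ref{cutoff}.

Let $p^m$ solve $\partial_tp^m+Ap^m=m(y-p^m)^+$ with $p^m_0=0$. Apply the formula to $y-p^m$ and the convex function $\Psi_\eps$ given by
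\begin{equation}\label{Psi}
\Psi_\eps(0)=0,\qquad\Psi_\eps'(r)=\theta(r^+/\eps)/\theta(2).
\end{equation}
Dropping the terms of favourable sign and letting $\eps\to0$, we get $m\|(y-p^m)^+\|_1\le\|\pi\|_1$. So $(1\wedge y^+)\wedge p^m\to1\wedge y^+$ in $L^1$. The first bound follows from \eqref{trunc} and the lower semicontinuity of $N$.

For the second bound, we may assume by homogeneity that $\|y\|_\cK+\|\pi\|_1=1$. Apply the formula to $y+\psi$ and the functions with derivatives $\theta(r^+)$ and $-\theta(r^-)$. In each case the terms containing $\mu$ and $\mu_1$ have the same sign, and the other terms are bounded by $C(1+\|\psi\|_\cW^2)$. Hence $\int1\wedge|\tilde y+\tilde\psi|\,d\mu\le C(1+\|\psi\|_\cW^2)$. We add to this the same inequality for $\psi=0$.
\end{proof}

\begin{proposition}\label{cauchy}
Assume \textup{(H)} and \textup{(I)}. Let $S\le0$ be an obstacle and $\sigma$ an admissible random measure. Let $Y^m\in\cI$ have characteristics $(\ba(Y^m),b(Y^m),h(Y^m);\sigma+\nu^m,\pi^m)$. Assume that $Y^m\ge S$, that $\nu^m\ge0$ is carried by $\{\tilde Y^m=S\}$, and that
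\[
\|Y_0^m-\xi\|_1+\|\pi^m\|_1\to0\quad\text{in probability.}
\]
Then a subsequence converges a.s.\ in $C([0,T];\X)$ to a renormalized solution $u\ge S$ of
\[
du=[\dv\ba(u)+b(u)]\,dt+h(u)\,dB+d(\sigma+\nu),
\]
where $\nu\ge0$ is admissible and carried by $\{\tilde u=S\}$.
\end{proposition}

\begin{proof}
In the first two steps, ``small'' means bounded by a random variable which tends to $0$ in probability as $m,n\to\infty$.

\emph{Step 1: the functions.} The characteristics of $w=Y^m-Y^n$ are coercive with error $0$. Its measure $\hat\nu=\nu^m-\nu^n$ satisfies $\tilde w\hat\nu\le0$. Hence $D_1\le C\|w_0\|_1+\|\pi^m\|_1+\|\pi^n\|_1$. By Lemma \ref{main}, $V_1^*$ is small, and so are
\begin{equation}\label{s1}
\sup_t\|w_t\|_\X,\qquad\|\nabla w\|_{\X_T},\qquad|\hat\nu|(|\tilde w|>1).
\end{equation}

\emph{Step 2: capacity and measures.} By Theorem \ref{ito}, $Z=\theta(w)$ belongs to $\cI$, with characteristics $(G,F,H;\mu,\pi)$ where $\mu=\theta'(\tilde w)\hat\nu$. By Step 1, $\|Z\|_\cK$, $\|\pi\|_1$ and the $L^2(Q)$ norms of $G,F,H$ are small. We have $\tilde Z\mu\le0$, and $\Gamma\ge-CZ^2$ on $\{|Z|<1\}$. Moreover $G,F,H,\nabla Z$ vanish a.e.\ on $\{Z=0\}$.

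Apply \eqref{itof} to $Z$ and the function \eqref{Psi}, with nonnegative test functions. Since $-\Psi_\eps''(Z)\Gamma\le C\eps$ for $\eps<1/2$, we obtain in the limit Kato's inequality
\[
dZ^+\le[\dv(\one_{Z>0}G)+\one_{Z>0}F]\,dt+\one_{Z>0}H\,dB+d|\pi|.
\]
Let $z_1$ start from $Z_0^+$ and solve
\[
dz_1+Az_1dt=[\dv(\one_{Z>0}(G-a\nabla Z))+\one_{Z>0}F]\,dt+\one_{Z>0}H\,dB,
\]
and put $y_1=Z^+-z_1$. Define $z_2$ and $y_2=Z^--z_2$ in the same way from $-Z$. By Proposition \ref{lin}, $N(z_i)$ and $\|y_i\|_\cK$ are small. Almost surely,
\[
(\partial_t+A)y_i\le|\pi|,\qquad(\partial_t+A)(y_1-y_2)=\mu+\pi .
\]
Thus the measure $(\partial_t+A)y_1$ is below both $2|\pi|$ and $2|\pi|+\mu$, hence below $2|\pi|-\mu^-$. Similarly $(\partial_t+A)y_2\le2|\pi|-\mu^+$.

We apply Lemma \ref{det} to $y_1$ and $y_2$. Note that $1\wedge|w|\le|Z|\le\sum_i(2\wedge y_i^++|z_i|)$ and $\|\hat\nu-\mu\|_1\le|\hat\nu|(|\tilde w|>1)$. It follows that
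\begin{equation}\label{s2}
N(1\wedge|w|)\quad\text{and}\quad\sup_{\psi\in\cW}\frac{\int1\wedge|\tilde\psi|\,d|\hat\nu|}{1+\|\psi\|_\cW^2}\quad\text{are small.}
\end{equation}

\emph{Step 3: the limit.} Extract a subsequence such that, a.s.\ for large $m$, the quantities \eqref{s1} and \eqref{s2} for $Y^{m+1}-Y^m$ are at most $4^{-m}$. Then $Y^m$ converges in $C([0,T];\X)$, and $\nabla Y^m$ in $\X_T$. Since $\capa(|\tilde Y^{m+1}-\tilde Y^m|>2^{-m})\le4^{-m}$, the functions $\tilde Y^m$ converge uniformly outside open sets of arbitrarily small capacity. So the limit $\tilde u$ is quasi-continuous. The function $\zeta=\sup_m|\tilde Y^m|$ is finite q.e., and $1\wedge\zeta\le\tilde\psi$ q.e.\ for some $\psi\in\cW$.

By \eqref{s2}, $\nu^m$ converges to a positive admissible measure $\nu$, in total variation on each $[0,T)\times K$. Passing to the limit in $\int_{[0,T)\times K}1\wedge(\tilde Y^m-S)\,d\nu^m=0$ shows that $\nu$ is carried by $\{\tilde u=S\}$.

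It remains to check condition (3) of Lemma \ref{closure}. Since $S\le0$, we have $\Phi_k'(\tilde Y^m)\nu^m\le0$. Hence
\[
D_k^m\le\int_\cO\Phi_k(\xi)+\frac1k\int_Q(|g^0|+|h^0|)^2+C\int1\wedge\frac\zeta k\,d|\sigma|+C\|Y_0^m-\xi\|_1+\|\pi^m\|_1 .
\]
The first three terms tend to $0$ as $k\to\infty$, and the last two as $m\to\infty$.
\end{proof}

\subsection{Proof of existence in Theorem \ref{thm}}

Let $(G',F',H')=(\ba(S')+g',b(S'),h(S')+h')$, and define
\[
(\bar\ba,\bar b,\bar h)(y,z)=(\ba,b,h)(S'+y,\nabla S'+z)-(G',F',H').
\]
These coefficients satisfy (H). Their values at $(0,0)$ are $(-g',0,-h')$, which are square integrable although $\nabla S'$ need not be. Put $\bar S=S-\tilde S'\le0$, $\bar\xi=\xi-S_0'$ and $\sigma=f^0-\mu'$.

Let $f^{0,m}=f^0\one_{\{|f^0|\le m\|f^0_t\|_\X\}}$. For $y\in\X$ and $m\ge2$, the part of $y$ where $|y|>m\|y\|_\X$ has $L^1$ norm at most $C\|y\|_\X$, and the other part has $L^2$ norm at most $C\sqrt m\,\|y\|_\X$. Hence $f^{0,m}\in L^1(0,T;L^2)$ and $\|f^0-f^{0,m}\|_1\to0$.

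The process $R^m=\theta_m(S')$ belongs to $\cI$, with characteristics $\theta_m'(S')(G',F',H')$, measure $\mu'$ and remainder $\pi_m'$. Apply Proposition \ref{fin} to the coefficients
\[
(\bar\ba,\bar b,\bar h)(y-R^m,z-\nabla R^m)+\theta_m'(S')(G',F',H')+(0,f^{0,m},0),
\]
the initial value $\theta_m(\bar\xi)+R^m_0$ and the obstacle $\bar S+\tilde R^m$. This is allowed because $N((\bar S+R^m)^+)\le N(R^m)<\infty$ and $\theta_m(\bar\xi)\ge\bar\xi\wedge0\ge\bar S_0$. Call the solution $(v^m,\nu^m)$.

Then $Y^m=v^m-R^m\ge\bar S$ has characteristics
\[
\big(\bar\ba(Y^m),\bar b(Y^m),\bar h(Y^m);\ \sigma+\nu^m,\ f^{0,m}-f^0-\pi_m'\big),
\]
and $\nu^m$ is carried by $\{\tilde Y^m=\bar S\}$. Proposition \ref{cauchy} yields a limit $(\bar u,\nu)$ with $\bar u_0=\bar\xi$.

Finally put $u=\bar u+S'$. The difference of the data of $\bar u$ and $-S'$ is $(\ba(u),b(u),h(u);f^0+\nu)$, which is coercive for $u$. By Lemma \ref{diff}, $u$ is a renormalized solution with these data. Since $\tilde u-S=\tilde{\bar u}-\bar S$, the pair $(u,\nu)$ solves the obstacle problem.\qed

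\subsection{A capacitary criterion}

Assumption (O) involves the coefficients. The following sufficient condition does not.

\begin{theorem}\label{crit}
Assume \textup{(H)} and \textup{(I)}. If a.s.\ $N(1\wedge S^+)<\infty$ and $\int_1^\infty\capa(S>r)\,dr<\infty$, then \textup{(O)} holds.
\end{theorem}

\begin{proof}
For $j\ge1$ let $c_j=\capa(S>2^{j-1})$, so that $\sum2^jc_j<\infty$. Put
\[
\phi_0=S\wedge2,\qquad\phi_j=2^{j+1}\wedge(8S-6\cdot2^j)\quad(j\ge1).
\]
Then $S\le\sup_j\phi_j$ and $N(\phi_0^+)<\infty$. For $j\ge1$ we have $\phi_j<0$ on $\{S\le2^{j-1}\}$, so $N(\phi_j^+)\le2^{j+1}c_j^{1/2}$. Let $\xi_j$ be the section of $\phi_j^+$ at time $0$. By Proposition \ref{pierre}, $\|\xi_j\|_1\le C2^jc_j$ and $\|\xi_j\|^2\le C4^jc_j$ for $j\ge1$.

Set $U^{-1}=0$. Given $U^{j-1}$, let $(y_j,\nu_j)$ be the solution given by Proposition \ref{fin} for the initial value $\xi_j$, the obstacle $\phi_j$ and the coefficients
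\[
(\ba,b,h)(U^{j-1}+y,\nabla U^{j-1}+z)-(\ba,b,h)(U^{j-1}).
\]
Put $U^j=U^{j-1}+y_j$. These coefficients vanish at $(0,0)$, so the one-sided form of Lemma \ref{main}, applied to $-y_j$, gives $y_j\ge0$. Thus $U^m\ge\phi_j$ for $m\ge j$, and for $j\ge1$ the measure $\nu_j$ is carried by $\{S>2^{j-1}\}$. The characteristics of $U^m$ are
\[
\Big(\ba(U^m)-g^0,\ b(U^m),\ h(U^m)-h^0;\ \sum_{j\le m}\nu_j,\ 0\Big).
\]

We claim that $\sum_{j\ge1}\|\nu_j\|_1<\infty$ a.s. Let $v_j$ be given by Proposition \ref{obst} for $\phi_j\vee(-\ell)$ and $\xi_j$. It is adapted, and $\|v_j\|_\cK^2\le C4^jc_j$. Inequality \eqref{energy} applies to $y_j-v_j$, which starts from $0$ and whose characteristics are coercive with error $|v_j|+|\nabla v_j|$. Write $y_j=z_j+p_j$, where $p_j$ is the potential of $\nu_j$ starting from $\xi_j$. Then $z_j$ starts from $0$ and solves a linear SPDE with data bounded by $C(|y_j|+|\nabla y_j|)$. By the Gronwall and Burkholder--Davis--Gundy inequalities, for every stopping time $\tau\le T$,
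\[
\E\big[\|y_j-v_j\|^2_{\cK(0,\tau)}+\|z_j\|^2_{\cK(0,\tau)}\big]\le C\,\E\int_0^\tau\|v_j\|_{H^1}^2dt ,
\]
where $\cK(0,\tau)$ is the space $\cK$ on $[0,\tau]$. Stopping the finite continuous process $\sum_j2^{-j}\int_0^t\|v_j\|_{H^1}^2$, we find $\sum_j2^{-j}\|p_j\|_\cK^2<\infty$ a.s. By Proposition \ref{pierre}(3) and the definition of $c_j$, we have $\|\nu_j\|_1\le Cc_j^{1/2}\|p_j\|_\cK$. The claim follows by the Cauchy--Schwarz inequality.

Now apply Proposition \ref{cauchy} to $U^m$, with obstacle $-\infty$, initial value $\sum\xi_j$, measure $\sigma=\sum\nu_j$ and remainder $-\sum_{j>m}\nu_j$. The limit $S'$ satisfies (O) with $g'=-g^0$ and $h'=-h^0$.
\end{proof}

\begin{corollary}\label{LlogL}
Assume \textup{(H)} and \textup{(I)}. Let $S$ be an obstacle with $S_0\le\xi$ which lies below the (mild) solution of
\[
dS'+AS'dt=(f'+\dv g')\,dt+h'\,dB .
\]
Assume that, a.s., $g',h'$ are square integrable on $Q$, $S_0'\in\X$, $f'\in\X_T$, and $|S_0'|\log^+|S_0'|$ and $|f'|\log^+|f'|$ are integrable. Then the obstacle problem has a unique solution.
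\end{corollary}

\begin{proof}
Regard $\eta=(S_0',f')$ as one function on the disjoint union of $\cO$ and $Q$. Let $z$ be the solution corresponding to $\eta=0$. For $r\ge1$, split $\eta$ at the level $|\eta|=r$. We use Proposition \ref{pierre}(2) for the bounded part, and \eqref{trunc} with monotone approximation for the other part. This gives
\[
N(S^+\wedge r)^2\le C\Big(N(z)^2+\int_{|\eta|\le r}\eta^2+r\int_{|\eta|>r}|\eta|\Big).
\]
Since $\capa(S>r/2)\le4r^{-2}N(S^+\wedge r)^2$, Fubini's theorem yields
\[
\int_1^\infty\capa(S>r/2)\,dr\le C\Big(N(z)^2+\int|\eta|\wedge\eta^2+\int|\eta|\log^+|\eta|\Big)<\infty .
\]
Theorems \ref{crit} and \ref{thm} apply.
\end{proof}

The obstacles of \cite{DMZ,DMZ2} satisfy $N(S^+)<\infty$, hence $\capa(S>r)=O(r^{-2})$. Their source terms belong to $L^1(0,T;\X)$. So their existence and uniqueness theorems are special cases of Theorems \ref{thm} and \ref{crit}.

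\section{Comparison theorem}

\begin{theorem}\label{comp}
For $i=1,2$, let $(\xi^i,f^i,g,h)$ satisfy \textup{(H)} and \textup{(I)}, and let $(u^i,\nu^i)$ solve the obstacle problem for $(\xi^i,f^i,g,h,S^i)$. If $S^1\le S^2$, then for all $r>0$,
\[
\PP\Big(\sup_{t\le T}\|(u^1_t-u^2_t)^+\|_\X>r\Big)\le\frac Cr\,\E\Big[\|(\xi^1-\xi^2)^+\|_1+\|(f^1(u^2)-f^2(u^2))^+\|_1\Big].
\]
\end{theorem}

\begin{proof}
Let $w=u^1-u^2$ and $\rho=f^1(u^2)-f^2(u^2)$. By Remark \ref{rem}, we may take as difference of the data
\[
(\ba,f^1,h)(u^1)-(\ba,f^1,h)(u^2)\qquad\text{and}\qquad\mu=\rho+\nu^1-\nu^2 .
\]
The triple is coercive for $w$ with error $0$. The measure $\nu^1$ is carried by $\{\tilde u^1=S^1\}$, on which $\tilde w\le0$ q.e. Therefore, in the one-sided form of Lemma \ref{diff}, $\bar D_k\le C(\|w_0^+\|_1+\|\rho^+\|_1)$. Finally, $\int\Phi_k(w_t^+)\le k$ implies $\|w_t^+\|_\X\le C_0k$, and we take $k=r/C_0$.
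\end{proof}

If the data coincide, then $u^1=u^2$, and $\nu^1=\nu^2$ by Lemma \ref{weakform}. This completes the proof of Theorem \ref{thm}.

\section{Optimality of the assumptions}

\subsection{The logarithm cannot be weakened}

\begin{theorem}
Let $0\le q<1$, $\cO=\R$, $T=1$ and $a=1$. There are coefficients satisfying \textup{(H)}, with $f^0=g^0=h^0=0$, and a function $\xi\ge0$ with $\int\xi\log^q(2+\xi)<\infty$, such that the obstacle problem with $S_t=\exp(-tA)\xi$ has no solution.
\end{theorem}

\begin{proof}
Fix $s\in(q,1)$ and $0<\kappa<(1-s)/64$. Take $f=h=0$ and $g(z)=-(1-\kappa)z$. Then (H) holds, and the equation is $\partial_tu=\kappa u_{xx}+\nu$. Let $\xi\ge0$ have compact support, be continuous away from $0$, and equal $|x|^{-1}(\log1/|x|)^{-1-s}$ near $0$. It has the required integrability. The obstacle is continuous outside the polar set $\{(0,0)\}$.

Let $(P_t)$ be the heat semigroup, and suppose that $u$ is a solution. By Lemma \ref{weakform} and continuity in $\X$, we have $u_t\ge P_{\kappa(t-t')}u_{t'}$ for $t'<t$, and $u_t\ge S_t$ for $t>0$. For large $n$ and $n\le j\le2n$, put
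\[
R^2=32\kappa\log n,\qquad t_j=16^{-j},\qquad I_j=\{R4^{-j}\le|x|\le2R4^{-j}\}.
\]
The mass of $\xi$ on $[-4^{-j},4^{-j}]$ is at least $cj^{-s}$. The Gaussian kernel therefore gives
\[
\int_{I_j}S_{t_j}\ge c\,j^{-s}\exp(-2R^2)\ge c\,n^{-s-64\kappa}.
\]

Define $m_{2n+1}=0$ and $m_j=\one_{I_j}S_{t_j}+\one_{I_j^c}P_{\kappa(t_j-t_{j+1})}m_{j+1}$. By downward induction, $m_j\le u_{t_j}$. Let $X$ be a Brownian motion with generator $\kappa\partial_x^2$, started from $x$ at time $t_j$. Expanding $m_n$, we get
\[
\int_{-2}^2u_1\ge\sum_{j=n}^{2n}\int_{I_j}S_{t_j}(x)\,\PP\big(X_{t_i}\notin I_i\text{ for }n\le i<j,\ |X_1|\le2\big)\,dx .
\]
If $x\in I_j$ and $i<j$, then $X_{t_i}\in I_i$ requires a displacement of at least $R4^{-i}/2$ within time $t_i$. This has probability at most $2\exp(-R^2/(16\kappa))=2n^{-2}$. Also $|x|\le1$ and $\PP(|X_1-x|>1)\le2\exp(-16)$. So the probability in the sum exceeds $1/2$ for large $n$. Hence $\int_{-2}^2u_1\ge c\,n^{1-s-64\kappa}\to\infty$, which contradicts $u_1\in\X$.
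\end{proof}

\subsection{Measures are not admissible as initial data}

Let $\Sigma_r$ be the $r$-neighbourhood of a compact set $\Sigma\subset\cO$. We call $\Sigma$ \emph{thin} if
\[
\lim_{M\to\infty}\limsup_{r\to0}\sup_x\frac{|\Sigma_r\cap B(x,Mr)|}{|B(x,Mr)|}=0 .
\]
Points and compact subsets of hyperplanes are thin. So is the product of a middle-interval Cantor set with a cube, whose dimension can be arbitrarily close to $d$.

\begin{theorem}
Let $\beta>0$, and let $\xi$ be a positive Radon measure on $\cO$ which charges a thin set $\Sigma$. There is no predictable process $u$, with paths in $L^\infty(0,T;L^1_{\rm loc})\cap L^1(0,T;W^{1,1}_{\rm loc})$, and no positive random measure $\nu$, such that for every $\varphi\in C_c^\infty(\cO)$, almost surely, $\int_0^T(|\nabla u|,\varphi)^2dt<\infty$ and
\[
(u_t,\varphi)=\int\varphi\,d\xi+\int_0^t(u,\Delta\varphi)\,ds+\beta\int_0^t(|\nabla u|,\varphi)\,dB^1+\int_{Q_t}\varphi\,d\nu\quad\text{for a.e. }t .
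\]
\end{theorem}

\begin{proof}
Suppose that $(u,\nu)$ exists. Let $U\Subset\cO$ be a neighbourhood of $\Sigma$, and put $m=\xi(\Sigma)>0$. The process $J(t)=\int_0^t\|\nabla u_s\|_{L^1(U)}^2ds$ is a.s.\ finite, so $J(t)\to0$ as $t\to0$. Choose $L$ such that the event $\Omega_1=\{\operatorname{ess\,sup}_t\|u_t\|_{L^1(U)}\le L\}$ has probability at least $3/4$.

Take $\varphi_r$ supported in $\Sigma_r$ and equal to $1$ on $\Sigma$, with $0\le\varphi_r\le1$ and $|\Delta\varphi_r|\le Cr^{-2}$. Fix $\delta>0$ with $C\delta L\le m/4$. On $[0,\delta r^2]$, the stochastic integral associated with $\varphi_r$ has bracket at most $\beta^2J(\delta r^2)$. So it tends to $0$ uniformly in probability as $r\to0$. Hence, for small $r$, with probability at least $1/2$, the event $\Omega_1$ occurs and
\[
\int_{\Sigma_r}|u_t|\ge m/2\quad\text{for a.e. }t\le\delta r^2 .
\]

Let $\bar u_t(x)$ be the average of $u_t$ over $B(x,Mr)$. Since $\Sigma$ is thin, we can fix $M$ such that $\int_{\Sigma_r}|\bar u_t|\le m/4$ on $\Omega_1$ for all small $r$. On the other hand, $\int_{\Sigma_r}|u_t-\bar u_t|\le Mr\|\nabla u_t\|_{L^1(U)}$. So, on the above event, $\|\nabla u_t\|_{L^1(U)}\ge m/(4Mr)$ for a.e.\ $t\le\delta r^2$. Thus
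\[
\PP\big(J(\delta r^2)\ge\delta m^2/(16M^2)\big)\ge1/2\quad\text{for all small }r,
\]
which contradicts $J(t)\to0$.
\end{proof}

For $\beta^2<2$ this equation satisfies (H), so Theorem \ref{thm} solves it for every $\xi\in L^1$. The Cantor sets above carry measures in $H^{-\eps}$ when their dimension exceeds $d-2\eps$. Hence the theorem extends neither to finite measures nor to $H^{-\eps}$ for any $\eps>0$, whatever the obstacle. This completes the proof of Theorem \ref{intro}.

\end{document}
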